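\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hessian determinant with a sign]{Homogeneous functions whose Hessian determinant has a sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a function on $\R^n$ is homogeneous of degree $\alpha \in (0,1)$, is locally $W^{2,n-1}$ away from the origin, and has nonnegative or nonpositive Hessian determinant, then it does not change sign, and its absolute value is the $\alpha^{th}$ power of a convex function. The exponent $n-1$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n \geq 2$, a nonempty open set $\Sigma \subset \mathbb{S}^{n-1}$, and the open cone $\Omega \subset \R^n \backslash \{0\}$ over $\Sigma$. We say that a function \emph{has a sign} in a set if it is nonnegative almost everywhere or nonpositive almost everywhere in that set. Our main result is:

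\begin{thm}\label{Main}
Assume that $u : \Omega \rightarrow \R$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $u$ is homogeneous of degree $\alpha \in (0,1)$,
\item $u \in W^{2,n-1}_{loc}(\Omega)$,
\item $u > 0$ in $\Omega$, and both $u$ and $|\nabla (u^{1/\alpha})|$ tend to zero at $\partial \Sigma$, and
\item $\det D^2u$ has a sign in $\Omega$.
\end{enumerate}
Then $u^{1/\alpha}$, extended by zero, is convex on $\R^n$ and $C^1$ away from the origin. Moreover, $\R^n \backslash \Omega$ is a convex cone, $\Sigma$ contains a closed hemisphere, and $\det D^2u \leq 0$ almost everywhere.
\end{thm}

\noindent The limits in (iii) mean that, for each $\eps > 0$, both quantities are at most $\eps$ almost everywhere in the part of $\Sigma$ that lies in some neighborhood of $\partial\Sigma$. They hold, for example, if $u$ is Lipschitz up to $\partial \Sigma$ and vanishes there.

For functions defined on the whole space, no boundary condition is needed:

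\begin{thm}\label{Main2}
Assume that $u : \R^n \rightarrow \R$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $u$ is homogeneous of degree $\alpha \in (0,1)$,
\item $u \in W^{2,n-1}_{loc}(\R^n \backslash \{0\})$, and
\item $\det D^2u$ has a sign in $\R^n \backslash \{0\}$.
\end{enumerate}
Then $u$ does not change sign, and $|u|^{1/\alpha}$ is convex on $\R^n$ and $C^1$ away from the origin.
\end{thm}

These results improve Theorems 1.1 and 1.2 of Mooney \cite{Mo}. There, one of $\pm\det D^2u$ is required to be bounded below by positive constants on compact sets, the Sobolev exponent has to be larger than $(n-1)(n-2)$ when $n \geq 4$, and in the first theorem $u$ is Lipschitz up to $\partial\Sigma$. Here the determinant may vanish on any set, which is new even for smooth functions. The remaining hypotheses are sharp in the following sense:

\begin{thm}\label{Sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
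\item Let $n \geq 3$ and $\alpha \in (0,1)$. There is a sign-changing $\alpha$-homogeneous function $u$ that is locally Lipschitz in $\R^n \backslash \{0\}$, smooth away from a line, belongs to $W^{2,p}_{loc}(\R^n \backslash \{0\})$ for all $p < n-1$, and satisfies
$$\det D^2u \leq -c|x|^{n(\alpha-2)}$$
off that line for some $c > 0$. Theorems \ref{Main} and \ref{Main2} both fail if $n-1$ is replaced by a smaller exponent.
\item Theorem \ref{Main} fails, for all $n$ and $\alpha$, if in (iii) one only asks that $|\nabla(u^{1/\alpha})|$ be bounded instead of tending to zero.
\item Let $\alpha \in \R$. There is a sign-changing $\alpha$-homogeneous function in $W^{2,n-1}_{loc}(\R^n \backslash \{0\})$ whose Hessian determinant has a sign if and only if $\alpha \geq 1$, or $\alpha = 0$, or $\alpha < 0$ and $n$ is even.
\end{enumerate}
\end{thm}

\begin{rem}
Let $d$ be the distance to $\partial \Sigma$. If $u = 0$ on $\partial\Sigma$ and $|\nabla u| = o(d^{\alpha-1})$, then $u = o(d^{\alpha})$ and the limits in (iii) of Theorem \ref{Main} hold. The example in Theorem \ref{Sharp}(b) has $|\nabla u| = O(d^{\alpha-1})$. We do not know whether the condition $u = o(d^{\alpha})$ alone suffices in Theorem \ref{Main}.
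\end{rem}

Along the way we prove a regularity result that does not involve homogeneity:

\begin{thm}\label{C1}
Let $U \subset \R^m$ be open. If $f \in W^{2,m}_{loc}(U)$ and $\det D^2f$ has a sign in $U$, then $f \in C^1(U)$.
\end{thm}

\noindent When in addition $\det D^2f \neq 0$ almost everywhere, this follows from a theorem of Vodop'yanov and Gol'dshtein \cite{VG}. For $m = 2$ and $\det D^2f = 0$ see \cite{P}, and for related results on isometric immersions see \cite{JP}.

Mooney's theorems arose from the search for solutions with unbounded gradient to the special Lagrangian equation with variable phase. They rule out a natural homogeneous construction, and Theorem \ref{Main2} shows that allowing the determinant to degenerate does not revive it. (Interior gradient estimates for constant subcritical phases were recently disproved by Fan, Li and Wang \cite{FLW}, using a different construction.)

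From \cite{Mo} we take the passage to the one-homogeneous function $v = u^{1/\alpha}$, and the idea of sliding hyperplanes in the space of gradients, which is in turn inspired by \cite{HNY}. The key point in \cite{Mo} is that the restriction of $v$ to a hyperplane has an open gradient map, by the theory of maps with integrable dilatation \cite{IS}, \cite{MV}. This tool is not available to us. Openness can fail when the determinant is allowed to vanish, and for $m \geq 4$ it fails even for $W^{2,m}$ solutions of $\det D^2f = 1$ in $\R^m$ (see \cite{Z}). We follow instead the topology of the sets $\{v(x) < z \cdot x\}$ as $z$ varies. The sign of the determinant fixes the parity of the relevant Morse indices, and this makes triviality of their homology persist as the hyperplane slides. A bisection argument in the spirit of Aumann's characterization of convex sets \cite{A} then converts this information into convexity.

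Morse theory has a long history in such questions. When $\Sigma = \mathbb{S}^{n-1}$ and $u$ is smooth, Theorem \ref{Main} can be read off from the work of Chern and Lashof on total curvature \cite{CL}, because the Gauss map of $\{u = 1\}$ has degree one. Guerra and Tione \cite{GT} used the homology of sublevel sets to show that quasiregular gradient maps have constant index. Lemma \ref{Local} below is a relative of the results of Hartman and Nirenberg \cite{HN} on $C^1$ gradient maps whose Jacobians have a sign.

Section \ref{Preliminaries} contains formulas for homogeneous functions and two topological lemmas. We prove Theorems \ref{C1} and \ref{Main} in Section \ref{Proof}, Theorem \ref{Main2} in Section \ref{Proof2}, and Theorem \ref{Sharp} in Section \ref{Examples}.

\section{Preliminaries}\label{Preliminaries}

Throughout, $m := n-1$, $S := \mathbb{S}^{n-1}$, $x = (x',x_n)$, and $t_{\pm} := \max\{\pm t, 0\}$. For a homogeneous function $v$ we write $\bar{v}(y) := v(y,1)$, where $y \in \R^m$. If $v$ is locally $W^{2,m}$ in an open cone, then so are $v|_S$ and $\bar{v}$ in the corresponding $m$-dimensional sets. By Sobolev embedding, they are locally H\"{o}lder continuous with any exponent less than one, and their gradients are locally in $L^q$ for all $q < \infty$. In particular, if $v > 0$ then every power of $v$ is also locally $W^{2,m}$.

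For one-homogeneous $v$ we let $Jv$ be the $m^{th}$ elementary symmetric polynomial of the eigenvalues of $D^2v$. Differentiating $v = x_n\bar{v}(x'/x_n)$ gives, as in \cite{Mo},
\begin{equation}\label{Chart}
\nabla v(y,1) = (\nabla \bar{v},\, \bar{v} - y \cdot \nabla \bar{v}), \qquad Jv(y,1) = (1+|y|^2)\det D^2\bar{v}.
\end{equation}
Since $D^2v \cdot x = 0$, the cofactor matrix of $D^2v$ is $|x|^{-2}Jv \; x \otimes x$. If $v > 0$ and $u = v^{\alpha}$, then $D^2u = \alpha v^{\alpha-1}(D^2v + (\alpha-1)v^{-1}\nabla v \otimes \nabla v)$. Using $x \cdot \nabla v = v$ we get
\begin{equation}\label{Det}
\det D^2u = \alpha^n(\alpha-1)\,v^{n(\alpha-1)+1}\,|x|^{-2}\,Jv.
\end{equation}

\vspace{2mm}

We use singular homology with coefficients in $\mathbb{Z}_2$. Reduced homology $\tilde{H}_*$ is computed from the augmented complex, so that $\tilde{H}_{-1}(\emptyset) \neq 0$ and the usual exact sequences hold also for empty sets. A space is \emph{acyclic} if its reduced homology vanishes in all degrees. The first lemma is a form of the argument behind Aumann's theorem.

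\begin{lem}\label{Bisect}
Let $U_s$, $s \in \R$, be acyclic open subsets of a topological space. Assume that for each point $x$, the set $\{s : x \in U_s\}$ is empty, an open half-line, or $\R$. Then $\bigcup_s U_s$ is acyclic.
\end{lem}

\begin{proof}
Let $I(a,b) := U_a \cap U_b$. For $a < c < b$ the hypothesis gives
$$I(a,c) \cup I(c,b) = U_c, \qquad I(a,c) \cap I(c,b) = I(a,b).$$
By the Mayer--Vietoris sequence, a nonzero class in $\tilde{H}_*(I(a,b))$ remains nonzero in $I(a,c)$ or in $I(c,b)$. If such a class exists, repeated bisection gives nested intervals $[a_j,b_j]$, shrinking to a point $s$, such that the class is nonzero in every $I(a_j,b_j)$. These open sets increase to $U_s$. Since $U_s$ is acyclic and chains have compact support, the class vanishes in one of them, a contradiction.

Thus $I(a,b)$ is acyclic, and so is $U_a \cup U_b$ by Mayer--Vietoris. Finally, the sets $U_{-j} \cup U_j$ increase to $\bigcup_s U_s$.
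\end{proof}

\begin{lem}\label{Parity}
Let $f$ be smooth in a ball $B_R \subset \R^m$, let $M_t := \{f \leq t\}$, and let $a < b < c$ be regular values of $f$. Assume that $M_c$ is compact, that $M_b \subset B_{\rho} \subset M_c$ for some $\rho$, and that for some $\tau \in \{-1,1\}$ we have $\tau\det D^2f > 0$ at all critical points in $M_c \backslash M_a$. Then the map $\tilde{H}_*(M_a) \rightarrow \tilde{H}_*(M_b)$ induced by inclusion is onto.
\end{lem}

\begin{proof}
Passing a nondegenerate critical point of index $j$ changes the sublevel set, up to homotopy, by attaching a $j$-cell (\cite{Mi}, \S 3). Hence $H_j(M_b,M_a)$ and $H_j(M_c,M_b)$ vanish unless $(-1)^j = \tau$. Fix $j$. If $H_j(M_b,M_a) = 0$, then the map is onto in degree $j$. Otherwise $H_{j+1}(M_c,M_b) = 0$, so $\tilde{H}_j(M_b) \rightarrow \tilde{H}_j(M_c)$ is injective. This map factors through $\tilde{H}_j(B_{\rho}) = 0$, so $\tilde{H}_j(M_b) = 0$.
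\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}

The heart of the paper is the following proposition. It uses the sign condition only where the gradient is large, and only up to an error that is small in $L^1$.

\begin{prop}\label{Key}
Let $v$ be continuous and one-homogeneous on $\R^n$ and positive on $S$. Let $\eps > 0$ and $\tau \in \{-1,1\}$. Assume that there are one-homogeneous functions $v_k \in C^{\infty}(\R^n \backslash \{0\})$ that converge to $v$ uniformly on $S$ and satisfy
\begin{equation}\label{Small}
\int_{S \cap \{|\nabla v_k| > \eps\}} (\tau Jv_k)_- \rightarrow 0.
\end{equation}
Then for all $x, h \in \R^n$,
\begin{equation}\label{Subadd}
v(x+h) \leq v(x) + \max\{v(h),\, \eps|h|\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\mu := \min_S v > 0$, and for $z \in \R^n$ define the open set
$$N_z := \{x \in S : v(x) < z \cdot x\}.$$

\vspace{2mm}

{\bf Step 1.} \emph{If $0 < s < 1$ and $s|z| > \eps$, then the inclusion $N_{sz} \subset N_z$ induces a surjection on reduced homology.}

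After a rotation, $sz = ae_n$ and $z = be_n$ with $\eps < a < b$. For $t > 0$, central projection identifies $N_{te_n}$ with $\{\bar{v} < t\} \subset \R^m$. Note that $\bar{v} \geq \mu|y|$. Let $\gamma$ be a reduced cycle in $\{\bar{v} < b\}$. Take $\eta > 0$ so small that $\gamma$ is supported in $\{\bar{v} < b - 3\eta\}$, $a - 2\eta > \eps$, and $\eta < b-a$. Then choose $\rho$, $c_0 > b$ and $R$, in this order, such that
$$\{\bar{v} < b\} \subset B_{\rho} \subset \{\bar{v} < c_0 - \eta\}, \qquad \{\bar{v} \leq c_0 + 2\eta\} \subset B_R.$$
Let
$$E_k := \{y \in B_R : |\nabla v_k(y,1)| > \eps, \ \tau\det D^2\bar{v}_k(y) \leq 0\}.$$
By the area formula, (\ref{Chart}) and (\ref{Small}),
$$|\nabla \bar{v}_k(E_k)| \leq \int_{E_k} |\det D^2\bar{v}_k| \rightarrow 0.$$
We may therefore pick $k$ large and a small vector $q \notin \nabla \bar{v}_k(E_k)$ such that $f := \bar{v}_k - q \cdot y$ satisfies $|f - \bar{v}| < \eta$ in $B_R$. At a critical point $y$ of $f$, formula (\ref{Chart}) reads $\nabla v_k(y,1) = (q, f(y))$. Since $y \notin E_k$, we conclude that $\tau \det D^2f > 0$ at all critical points in $B_R \cap \{f > \eps\}$.

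Choose regular values $a' \in (a-2\eta, a-\eta)$, $b' \in (b-2\eta, b-\eta)$ and $c' \in (c_0, c_0+\eta)$ of $f$. The sublevel sets $M_t$ of $f$ in $B_R$ satisfy
$$M_{a'} \subset \{\bar{v} < a\}, \qquad \{\bar{v} < b-3\eta\} \subset M_{b'} \subset \{\bar{v} < b\} \subset B_{\rho} \subset M_{c'},$$
and $M_{c'}$ is compact. By Lemma \ref{Parity}, $\gamma$ is homologous in $M_{b'}$ to a cycle in $M_{a'}$, which proves the claim.

\vspace{2mm}

{\bf Step 2.} \emph{The set $N_z$ is acyclic for $|z|$ large. If $|p| > \eps$ and $N_p$ is contractible, then $N_z$ is acyclic for all $z$ near $p$.}

By Step 1, it suffices to find $s \in (0,1)$ with $s|z| > \eps$ such that $\tilde{H}_*(N_{sz}) \rightarrow \tilde{H}_*(N_z)$ is zero. Let $\kappa_0 := \min\{1/2,\, \mu/(2\eps)\}$. For $e \in S$, $t > 2\eps$ and $t\kappa_0 \geq \max_S v$ we have
$$N_{2\eps e} \subset \{x \in S : x \cdot e > \kappa_0\} \subset N_{te}.$$
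The middle set is contractible, so the first assertion follows.

For the second, fix $s \in (0,1)$ with $s|p| > \eps$, and let $\kappa := (1/s - 1)\mu/2$. If $|z - p| \leq \kappa$ and $x \in N_{sz}$, then $p \cdot x - v(x) > (1/s-1)v(x) - \kappa \geq \kappa$. Thus $N_{sz}$ lies in the compact set
$$K := \{x \in S : p \cdot x - v(x) \geq \kappa\} \subset N_p.$$
A contraction of $N_p$ moves $K$ to a point inside a nonempty compact subset of $N_p$, and that compact set is contained in $N_z$ for $z$ near $p$. For such $z$ the map $\tilde{H}_*(N_{sz}) \rightarrow \tilde{H}_*(N_z)$ is zero.

\vspace{2mm}

{\bf Step 3.} Fix $\nu \in S$, let $P_t := \{z : z \cdot \nu = t\}$, and consider the property
\begin{equation}\label{Mono}
v(x + s\nu) \leq v(x) + ts \quad \text{for all } x \in \R^n \text{ and } s \geq 0.
\end{equation}
We claim that for $t > v(\nu)$:
\begin{enumerate}[label=(\alph*)]
\item \emph{If (\ref{Mono}) holds, then $N_p$ is contractible for all $p \in P_t$.}
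\item \emph{If $N_z$ is acyclic for all $z \in P_t$, then (\ref{Mono}) holds.}
\end{enumerate}

In (a), the one-homogeneous function $w := v - p \cdot x$ is nonincreasing in the direction $\nu$, and $w(\nu) < 0$. Hence $w((1-\lambda)x + \lambda\nu) < 0$ for all $x \in N_p$ and $\lambda \in [0,1]$. Normalizing these vectors contracts $N_p$ to $\nu$.

To prove (b), we first show that $N_A := \bigcup_{z \in A} N_z$ is acyclic for every affine subspace $A \subset P_t$, by induction on $\dim A$. For points this is the hypothesis. If $A = A' + \R\xi$ with $\dim A' = \dim A - 1$, then the sets
$$U_s := N_{A' + s\xi} = \Big\{x \in S : v(x) < s\,\xi \cdot x + \sup_{z \in A'} z \cdot x\Big\}$$
satisfy the hypotheses of Lemma \ref{Bisect}, and their union is $N_A$.

Now take a unit vector $\theta \perp \nu$ and $c \in \R$, and let $A := \{z \in P_t : z \cdot \theta = c\}$. If $x \in S$ is not in the plane $E$ spanned by $\nu$ and $\theta$, then $z \cdot x$ is unbounded above on $A$, so $x \in N_A$. Therefore
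$$F := S \backslash N_A = \{x \in S \cap E : v(x) \geq (t\nu + c\theta) \cdot x\}.$$
The set $F$ is connected. Indeed, if it were the disjoint union of nonempty compact sets $F_1$ and $F_2$, then the Mayer--Vietoris sequence for $S \backslash F_1$ and $S \backslash F_2$ would inject $H_m(S)$ into $\tilde{H}_{m-1}(N_A) = 0$. Moreover, $F$ contains $-\nu$ and does not contain $\nu$, so it is an arc through $-\nu$ in the circle $S \cap E$ punctured at $\nu$. It follows that whenever the set $\{s \in \R : v(\theta + s\nu) - ts \geq c\}$ contains a number, it contains all smaller ones. As $c$ is arbitrary, $v(\theta + s\nu) - ts$ is nonincreasing in $s$. As $\theta$ is arbitrary, (\ref{Mono}) follows by homogeneity and continuity.

\vspace{2mm}

{\bf Step 4.} Let $t_0 := \max\{v(\nu), \eps\}$, and let $T$ be the infimum of those $t > t_0$ such that $N_z$ is acyclic whenever $z \cdot \nu \geq t$. It is finite by Step 2. By Step 3(b), property (\ref{Mono}) holds for all $t > T$, and hence for $t = T$.

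Suppose that $T > t_0$. Then $N_p$ is contractible for all $p \in P_T$, by Step 3(a). By Step 2, the closure of $\{z : N_z \text{ is not acyclic}\}$ is compact and disjoint from $P_T$. It is also disjoint from $\{z \cdot \nu > T\}$, so it lies in $\{z \cdot \nu < T'\}$ for some $T' < T$. This contradicts the definition of $T$. Thus (\ref{Mono}) holds with $t = t_0$, which is (\ref{Subadd}) for $h = s\nu$.
\end{proof}

The proposition also yields a local gradient estimate.

\begin{lem}\label{Local}
Let $B \subset \R^m$ be a ball, $\eta > 0$ and $\tau \in \{-1,1\}$. Let $f_k$ be smooth near $\overline{B}$ and converge uniformly on $\overline{B}$ to $f$. If $|\nabla f_k| \leq \eta$ on $\partial B$ and
$$\int_{B \cap \{|\nabla f_k| > \eta\}} (\tau \det D^2f_k)_- \rightarrow 0,$$
then $f$ is Lipschitz in $B$ with constant $C(m)\eta$.
\end{lem}

\begin{proof}
The statement is invariant under translations and under the rescaling $f \mapsto \lambda f(\cdot/\lambda)$. Taking $\lambda$ small, we may assume that $B = B_{\rho}$ with $\rho \leq 1$, and that $|f_k| \leq \eta/2$ on $\overline{B}$. Choose $\delta_k \rightarrow 0^+$ such that $|f_k| \leq \eta$ and $|\nabla f_k| \leq 2\eta$ on $\{\rho \leq |y| \leq \rho + \delta_k\}$. Choose smooth functions $\theta_k$ with $\theta_k(r) = r$ for $r \leq \rho$, $0 \leq \theta_k' \leq 1$, and $\theta_k \leq \rho + \delta_k$. The functions
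$$g_k(y) := f_k\left(\theta_k(|y|)\,y/|y|\right)$$
are smooth extensions of $f_k|_B$ to $\R^m$ and converge uniformly. They satisfy $|g_k| \leq \eta$ everywhere, and $|\nabla g_k| \leq 2\eta$ outside $B$.

Fix $\chi \in C_c^{\infty}(B_2)$ with $0 \leq \chi \leq 1$ and $\chi = 1$ on $B_1$. Define one-homogeneous functions $v_k$ by
$$\bar{v}_k := \chi\,(g_k + 2\eta) + (1-\chi)\,\eta\sqrt{1+|y|^2}, \qquad v_k := \eta|x| \ \text{ in } \{x_n \leq 0\}.$$
They are smooth away from the origin, and converge uniformly on $S$ to a function $v$ with $0 < v \leq 3\eta$ on $S$ and $\bar{v} = f + 2\eta$ in $B$. By (\ref{Chart}), we have $|\nabla v_k| \leq C_0(m)\eta$ outside the cone over $(B \cap \{|\nabla f_k| > \eta\}) \times \{1\}$, and $Jv_k(y,1) = (1+|y|^2)\det D^2f_k$ for $y \in B$. Thus Proposition \ref{Key} applies with $\eps = C_0\eta$, and it shows that $v$ is Lipschitz with constant $\max\{3, C_0\}\eta$.
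\end{proof}

Below we use Morrey's inequality on spheres $\partial B_r \subset \R^m$, $m \geq 2$. It says that $W^{1,m}(\partial B_r)$ embeds into the continuous functions, with
\begin{equation}\label{Morrey}
\operatorname{osc}_{\partial B_r} \varphi \leq C(m)\left(r\int_{\partial B_r} |D\varphi|^m\right)^{1/m}.
\end{equation}
By Fubini's theorem it follows that if $f_k$ are mollifications of a $W^{2,m}$ function $f$, then along a subsequence $\nabla f_k \rightarrow \nabla f$ uniformly on almost every sphere with a given center.

\begin{proof}[{\bf Proof of Theorem \ref{C1}}]
The case $m = 1$ is clear, so let $m \geq 2$. The mollifications $f_k$ converge to $f$ locally uniformly, and $\det D^2f_k \rightarrow \det D^2f$ in $L^1_{loc}$. Let $B_{2R} \subset\subset U$ be a ball with any center. We can choose $r \in (R,2R)$ such that $\nabla f_k \rightarrow \nabla f$ uniformly on $\partial B_r$ along a subsequence, and
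$$r\int_{\partial B_r}|D^2f|^m \leq 2\int_{B_{2R}}|D^2f|^m.$$
By (\ref{Morrey}), after we subtract a linear function from $f$, Lemma \ref{Local} applies in $B_r$ with any $\eta > C(m)\|D^2f\|_{L^m(B_{2R})}$. Hence the essential oscillation of $\nabla f$ in $B_R$ is at most a dimensional constant times $\|D^2f\|_{L^m(B_{2R})}$, which tends to zero with $R$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Let $v$ be $u^{1/\alpha}$ extended by zero. It is continuous, one-homogeneous and locally $W^{2,m}$ in $\Omega$, and $Jv$ has a sign in $\Omega$ by (\ref{Det}). Applying (\ref{Chart}) and Theorem \ref{C1} in rotated coordinate systems, we see that $v \in C^1(\Omega)$. Condition (iii) then implies that $v \in C^1(\R^n \backslash \{0\})$, with $\nabla v = 0$ outside $\Omega$.

Fix $\eps > 0$. The set $V := \{x \in S : |\nabla v(x)| < \eps/2\}$ is an open neighborhood of $S \backslash \Sigma$. Take a nonnegative $\phi \in C_c^{\infty}(V)$ that is positive on $S \backslash \Sigma$, and extend it to be one-homogeneous. For small $\delta > 0$, the function $w := v + \delta\phi$ is positive on $S$ and satisfies $|\nabla w| \leq 3\eps/4$ on $V$. Mollifying on the sphere, we get one-homogeneous functions $w_k$, smooth away from the origin, that converge to $w$ in $C^1(S)$ and in $W^{2,m}_{loc}(\Sigma)$. For large $k$, the set $S \cap \{|\nabla w_k| > \eps\}$ lies in $S \backslash V$. This is a compact subset of $\Sigma$ near which $w = v$, so $Jw_k \rightarrow Jv$ in $L^1(S \backslash V)$. Hence Proposition \ref{Key} applies to $w$. Letting $\delta \rightarrow 0$ and then $\eps \rightarrow 0$ in (\ref{Subadd}), we obtain
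$$v(x+h) \leq v(x) + v(h).$$
Thus $v$ is convex. In particular $Jv \geq 0$, so $\det D^2u \leq 0$ by (\ref{Det}), and $\R^n \backslash \Omega = \{v \leq 0\}$ is a closed convex cone.

This cone contains no line. Indeed, if $v(e) = v(-e) = 0$ for some $e \in S$, then for every $x$ we have
$$v(x) \leq v(x + se) = s\,v(e + x/s) \rightarrow \nabla v(e) \cdot x = 0 \quad \text{as } s \rightarrow \infty,$$
which is impossible because $\Sigma \neq \emptyset$. A closed convex cone that contains no line lies in $\{x \cdot \nu < 0\} \cup \{0\}$ for some $\nu \in S$. Then $\Sigma$ contains the closed hemisphere centered at $\nu$.
\end{proof}

\section{Proof of Theorem \ref{Main2}}\label{Proof2}

Since $W^{2,m}$ functions of $m \geq 2$ variables need not be Lipschitz, the boundary condition in Theorem \ref{Main} has to be checked. We do this with Lemma \ref{Local}.

\begin{proof}[{\bf Proof of Theorem \ref{Main2}}]
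Let $\Sigma := S \cap \{u > 0\}$ and $v := u_+^{1/\alpha}$. We claim that $|\nabla v|$ tends to zero at $\partial \Sigma$. Granting this, Theorem \ref{Main} applies in each of the cones $\{u > 0\}$ and $\{-u > 0\}$ that is nonempty. Any two closed hemispheres intersect, so at most one of these cones is nonempty, and all the conclusions follow.

If $n = 2$ then $u$ is $C^1$ away from the origin and the claim is clear. Let $m \geq 2$. By compactness and rotation, it is enough to assume $u(e_n) = 0$ and to show that $|\nabla v|$ is arbitrarily small in small neighborhoods of $e_n$. Put $\beta := 1/\alpha - 1 > 0$. By (\ref{Chart}) and (\ref{Det}), there is $\tau \in \{-1,1\}$ such that $\tau\det D^2\bar{v} \geq 0$ almost everywhere in $\{\bar{u} > 0\}$.

Let $g_k$ be mollifications of $\bar{u}$. After passing to a subsequence, their derivatives up to order two converge almost everywhere, and $\nabla g_k \rightarrow \nabla \bar{u}$ uniformly on $\partial B_r$ for almost every $r < 1$. Fix a smooth function $\zeta$ with $\zeta = 0$ on $(-\infty,1/2]$ and $\zeta = 1$ on $[1,\infty)$, and set
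$$f_k := (g_k)_+^{1/\alpha}\,\zeta(kg_k).$$
These functions are smooth and converge to $\bar{v}$ uniformly in $B_1$. With constants independent of $k$, we have in $B_1$ that
\begin{equation}\label{fk}
|\nabla f_k| \leq C(g_k)_+^{\beta}|\nabla g_k|, \qquad |D^2f_k| \leq C\left(|D^2g_k| + \frac{|\nabla g_k|^2}{g_k}\right) \ \text{ where } g_k > 0.
\end{equation}

Fix $q > \max\{1, 2m/\beta\}$. By Fubini's theorem there are arbitrarily small radii $r$ such that $\nabla g_k \rightarrow \nabla \bar{u}$ uniformly on $\partial B_r$ and
$$r\int_{\partial B_r}\left(|\nabla \bar{u}|^q + |D^2\bar{u}|^m\right) \leq C.$$
On such a sphere the average of $|\nabla \bar{u}|$ is at most $Cr^{-m/q}$, so $|\nabla \bar{u}| \leq Cr^{-m/q}$ by (\ref{Morrey}). Also $|\bar{u}| \leq Cr^{1/2}$ there, by H\"{o}lder continuity. Thus
$$\limsup_{k \rightarrow \infty}\, \max_{\partial B_r}|\nabla f_k| \leq Cr^{\beta/2 - m/q}.$$
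Given $\eta > 0$, we may therefore fix $r < 1$ such that $|\nabla f_k| \leq \eta$ on $\partial B_r$ for large $k$.

In $G_k := B_r \cap \{|\nabla f_k| > \eta\}$, the first inequality in (\ref{fk}) gives $g_k > 0$ and $1/g_k \leq C_{\eta}|\nabla g_k|^{1/\beta}$. The second then gives
$$|D^2f_k| \leq C_{\eta}\left(|D^2g_k| + |\nabla g_k|^{2 + 1/\beta}\right) \quad \text{in } G_k.$$
The right side converges in $L^m(B_r)$, so the functions $\mathbf{1}_{G_k}(\tau\det D^2f_k)_-$ are uniformly integrable. They also tend to zero almost everywhere. Indeed, at almost every point where $\bar{u} > 0$ we have $D^2f_k \rightarrow D^2\bar{v}$. At almost every point where $\bar{u} \leq 0$ we have $\nabla f_k \rightarrow 0$ by (\ref{fk}), so such a point is not in $G_k$ for large $k$. By Vitali's convergence theorem, Lemma \ref{Local} applies, and $\bar{v}$ is Lipschitz in $B_r$ with constant $C(m)\eta$. Since $\bar{v}(0) = 0$, formula (\ref{Chart}) gives $|\nabla v| \leq 3C(m)\eta$ almost everywhere near $e_n$. This proves the claim.
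\end{proof}

\section{Proof of Theorem \ref{Sharp}}\label{Examples}

\begin{proof}[{\bf Proof of (a)}]
For $s \geq 0$ and $t \in \R$, let
$$\zeta := \alpha t + i(s-t), \qquad F(s,t) := \operatorname{Im}(\zeta^{\alpha}), \qquad u(x) := F(|x'|, x_n),$$
using the principal branch. With $\theta_0 := \arctan\alpha$, the variable $\zeta$ ranges over the half-plane $-\pi/2 + \theta_0 \leq \arg\zeta \leq \pi/2 + \theta_0$, and $|\zeta|$ is comparable to $|x|$. Since
$$(1-\alpha)(\pi/2 + \theta_0) < (1-\alpha)(\pi/2 + \alpha) < \pi/2,$$
we have
$$F_s = \alpha|\zeta|^{\alpha-1}\cos((1-\alpha)\arg\zeta) \geq c|x|^{\alpha-1}.$$
Since $F$ is a harmonic function composed with a linear map of determinant $-\alpha$,
$$\det D^2F = -\alpha^4(1-\alpha)^2|\zeta|^{2\alpha-4}.$$
Away from the $x_n$-axis, the eigenvalues of $D^2u$ are those of $D^2F$, together with $F_s/s$ repeated $n-2$ times. Hence
$$\det D^2u \leq -c|x|^{n(\alpha-2)}, \qquad |D^2u| \leq C|x|^{\alpha-1}|x'|^{-1}.$$
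The function $u$ is locally Lipschitz away from the origin and the axis has codimension $n-1 \geq 2$, so the distributional Hessian has no singular part there. It follows that $u \in W^{2,p}_{loc}(\R^n \backslash \{0\})$ for all $p < n-1$.

Finally, $u$ has the same sign as $|x'| - x_n$, so it changes sign. Furthermore, in $\Omega = \{x_n > |x'|\}$ the function $-u$ satisfies all the hypotheses of Theorem \ref{Main} with $p$ in place of $n-1$, and $\R^n \backslash \Omega$ is not convex.
\end{proof}

\begin{proof}[{\bf Proof of (b)}]
Let $v := 2x_n - |x|$, $\Omega := \{v > 0\}$ and $u := v^{\alpha}$. Then $|\nabla v| \leq 3$ and $Jv = (-1)^m|x|^{-m}$. By (\ref{Det}), $\det D^2u$ has a sign in $\Omega$, but $\R^n \backslash \Omega$ is not convex.
\end{proof}

\begin{proof}[{\bf Proof of (c)}]
We first list sign-changing examples, each of which is $C^2$ away from the origin.
\begin{itemize}
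\item For $\alpha \geq 2$ take $u = |x'|^{\alpha} - |x_n|^{\alpha}$, which has $\det D^2u \leq 0$.
\item For $1 < \alpha < 2$ take
$$u = (|x'|^2 + \delta x_n^2)^{\alpha/2} - (\delta|x'|^2 + x_n^2)^{\alpha/2}, \qquad 0 < \delta^{\alpha/2} < \alpha - 1.$$
On $S$, the Hessian in $x'$ of the first power is at least $\alpha(\alpha-1)I$, and that of the second is at most $\alpha\delta^{\alpha/2}I$. Thus $D^2_{x'}u > 0$. In the same way $u_{nn} < 0$, and so $\det D^2u < 0$.
\item For $\alpha = 1$ take $u = x_n$.
\item For $\alpha = 0$ take $u = x_n^2/|x|^2 - 1/2$. On $S$ we have
$$\det D^2u = -4x_n^2|x'|^2(-2x_n^2)^{n-2}.$$
\item For $\alpha < 0$ and $n$ even take $u = x_n|x|^{\alpha-1}$. On $S$ we have
$$\det D^2u = (\alpha-1)^n x_n^{n-2}(\alpha x_n^2 - |x'|^2) \leq 0.$$
\end{itemize}

There are no examples with $\alpha \in (0,1)$, by Theorem \ref{Main2}. It remains to consider $\alpha < 0$ and $n$ odd. Suppose that $u$ is positive somewhere, and rotate so that its maximum on $S$ is attained at $e_n$. Since $\alpha < 0$, the function $v := u^{1/\alpha}$ satisfies $\bar{v}(y) \geq \bar{v}(0)\sqrt{1+|y|^2}$ in a small ball $\overline{B_r}$. Let $f_k$ be mollifications of $\bar{v}$. For all large $k$ and all $q$ in a fixed small ball around $0$, the function $f_k - q \cdot y$ has an interior minimum in $B_r$. By the area formula, $\int_{B_r}(\det D^2f_k)_+ \geq c > 0$. Passing to the limit, we find that $Jv > 0$ on a set of positive measure. As $\alpha^n(\alpha-1) > 0$, formula (\ref{Det}) shows that $\det D^2u > 0$ on this set. If $u$ changes sign, the same applies to $-u$. Since $\det D^2(-u) = -\det D^2u$, the determinant does not have a sign.
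\end{proof}

\begin{thebibliography}{HNY}

\bibitem[A]{A} G. Aumann, On a topological characterization of compact convex point sets. \emph{Ann. of Math.} {\bf 37} (1936), 443--447.

\bibitem[CL]{CL} S.-S. Chern and R. K. Lashof, On the total curvature of immersed manifolds. \emph{Amer. J. Math.} {\bf 79} (1957), 306--318; II, \emph{Michigan Math. J.} {\bf 5} (1958), 5--12.

\bibitem[FLW]{FLW} Z. Fan, C. Li and Z. Wang, Failure of interior H\"{o}lder and gradient estimates for the subcritical special Lagrangian equation. arXiv:2609.01531.

\bibitem[GT]{GT} A. Guerra and R. Tione, Constancy of the index for gradient mappings. arXiv:2506.03906.

\bibitem[HNY]{HNY} Q. Han, N. Nadirashvili and Y. Yuan, Linearity of homogeneous order-one solutions to elliptic equations in dimension three. \emph{Comm. Pure Appl. Math.} {\bf 56} (2003), 425--432.

\bibitem[HN]{HN} P. Hartman and L. Nirenberg, On spherical image maps whose Jacobians do not change sign. \emph{Amer. J. Math.} {\bf 81} (1959), 901--920.

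\bibitem[IS]{IS} T. Iwaniec and V. \v{S}ver\'{a}k, On mappings with integrable dilatation. \emph{Proc. Amer. Math. Soc.} {\bf 118} (1993), 181--188.

\bibitem[JP]{JP} R. L. Jerrard and M. R. Pakzad, Sobolev spaces of isometric immersions of arbitrary dimension and co-dimension. \emph{Ann. Mat. Pura Appl.} {\bf 196} (2017), 687--716.

\bibitem[MV]{MV} J. J. Manfredi and E. Villamor, An extension of Reshetnyak's theorem. \emph{Indiana Univ. Math. J.} {\bf 47} (1998), 1131--1145.

\bibitem[Mi]{Mi} J. Milnor, \emph{Morse Theory}. Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem[Mo]{Mo} C. Mooney, Homogeneous functions with nowhere vanishing Hessian determinant. arXiv:2201.01260.

\bibitem[P]{P} M. R. Pakzad, On the Sobolev space of isometric immersions. \emph{J. Differential Geom.} {\bf 66} (2004), 47--69.

\bibitem[VG]{VG} S. K. Vodop'yanov and V. M. Gol'dshtein, Quasiconformal mappings and spaces of functions with generalized first derivatives. \emph{Siberian Math. J.} {\bf 17} (1976), 399--411.

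\bibitem[Z]{Z} D. Zhong, Critical Sobolev thresholds for openness and discreteness of Monge--Amp\`{e}re gradient mappings. arXiv:2608.16757.

\end{thebibliography}

\end{document}
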